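# A short proof, with the sharp speed, of the expansion of subcritical regions for the radial Perona–Malik equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghisi and Gobbino proved that the subcritical region of a radial $C^1$ solution of the Perona–Malik equation expands at a positive speed. We give a short proof that uses only calculus. It needs no parabolic regularity theory and no auxiliary free boundary problem. It also yields the optimal speed, which is at least $\sqrt2$ times the one previously proved.

## 1. Introduction

### Setting

As in [6], let $\varphi\in C^\infty(\mathbb R)$ be even, put $F=\varphi'$, and assume
$$F'>0\ \text{ on }[0,1),\qquad F'(1)=0,\qquad F'<0\ \text{ on }(1,\infty).$$
Thus $F$ is odd and has a positive local maximum at $1$. Except where stated, we also assume
$$b:=-F''(1)>0 .$$
The Perona–Malik equation [10] corresponds to $F(p)=p/(1+p^2)$.

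Radial solutions of $u_t=\operatorname{div}\big(F(|\nabla u|)\nabla u/|\nabla u|\big)$ in dimension $n=m+1$ satisfy
$$u_t=J[u_r],\qquad\text{where}\quad J[P]:=F(P)_r+\frac{m}{r}F(P). \tag{1}$$
Let $I\subset(0,\infty)$ be an open interval. A *solution* is a function $u\in C^1(I\times[0,T))$ such that $F(u_r)_r$ exists and (1) holds everywhere. No boundary conditions are imposed. A $C^1$ distributional solution is a solution in this sense, because the distributional derivative $F(u_r)_r$ is then continuous. The *subcritical region* is the set where $|u_r|<1$.

### Previous results

In dimension one the subcritical region does not shrink. This is due to Kawohl and Kutev [9] under structural assumptions on the data, which Gobbino [7] removed. In higher dimensions, Ghisi and Gobbino constructed radial solutions whose supercritical region disappears in finite time [5]. The main theorem of their paper [6] shows that such behavior is forced.

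**Theorem A** (Ghisi–Gobbino [6, Theorem 2.2]). *Let $n=2$ and $0<r_1\le r_3<r_4\le r_2$. Let $u$ be a solution on $(r_1,r_2)\times[0,T)$ with $|u_r(r,0)|<1$ for $r_3<r<r_4$. Put $k_0=\sqrt{2bF(1)}/r_2$. Then $|u_r(r,t)|<1$ at every point of the domain with*
$$r_3-k_0t<r<r_4+k_0t .$$

The only proof I know of is the original one, which has three stages.

1. It truncates $F$ to a monotone function $h$ and passes to the unknown $v=F(1)-h(u_r)$.
2. Using interior regularity for parabolic equations, it shows that $v$ is a supersolution of a degenerate free boundary problem with a non-Lipschitz coefficient.
3. It proves an expansion theorem for that problem with a moving barrier $\delta^3\psi+\delta\psi^{3/2}$, where $\psi$ is quadratic. The barrier inequality is split into two parts. One follows from the arithmetic–geometric mean inequality, and the other from separate estimates near the ends and in the middle of the support.

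A formal computation in [6, §2.2] suggests the larger speed $2\sqrt{bF(1)}/r$. It assumes a $C^3$ solution, a smooth interface, and $u_{rr}\ne0$. For a recent overview of the equation, see [3, §1.2].

### What is new

Put
$$c_*:=2\sqrt{m\,b\,F(1)} .$$

**Theorem 1.** *Let $n\ge2$ and let $u$ be a solution with $|u_r(r_0,0)|<1$. Let*
$$S=\{(r_0+kt,\,t):0\le t\le t_1\}\subset I\times[0,T)$$
*be a segment on which $|k|<c_*/r$. Then $|u_r|<1$ on $S$.*

**Theorem 1 implies Theorem A.** A point as in Theorem A is joined to some $(r_0,0)$, with $r_3<r_0<r_4$, by a segment of speed $|k|\le k_0$. This segment lies in the domain, and on it $|k|r\le k_0r_2=c_*/\sqrt2$. ∎

The whole proof of Theorem 1 is in Section 2, and it cites nothing. There are two simplifications.

* We maximize the integral of $u_r-P$ over intervals, where $P$ is the barrier. This uses only the derivatives that appear in (1), so stages 1 and 2 are no longer needed.
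* In a suitable parameter, the barrier is one arch of a damped cosine. The estimates of stage 3 are replaced by one identity, (4) below, and one limit. The speed $c_*/r$ is the threshold of critical damping.

Sections 3 and 4 are complements and are not needed for Theorem A. Section 3 shows that $c_*$ is optimal. Section 4 gives short proofs of the other three results of [6] on the Perona–Malik equation.

**Credit.** From [6] I keep the use of a barrier on a thin slanted strip, and the observation that $F(u_r)_r=0$ where $u_r=1$. Lemma 2 is a version of Kruzhkov's doubling of the space variable; see [1]. The parameter in §2.3 comes from a classical transformation of travelling waves [4]. The use of oscillating waves as barriers is familiar from reaction–diffusion equations [2].

## 2. Proof of Theorem 1

Consider a parallelogram
$$K=\{(r,t):0\le t\le t_1,\ \alpha\le r-kt\le\beta\}\subset I\times[0,t_1].$$
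Its *bottom* is the edge $t=0$, and its *sides* are the edges $r-kt=\alpha$ and $r-kt=\beta$. Let $K'$ be $K$ without its sides. A *barrier* is a function $P$, continuous on $K$ and smooth on $K'$, such that
$$F'(P)>0\quad\text{and}\quad P_t>J[P]_r\qquad\text{on }K'.$$

### 2.1 Comparison for $C^1$ solutions

The first lemma holds for any smooth function $F$.

**Lemma 2.** *Let $u$ be a solution on $I\times[0,t_1]$ and let $P$ be a barrier. If $u_r<P$ on the bottom and sides of $K$, then $u_r\le P$ on $K$.*

*Proof.* Suppose not. Then
$$\Phi(x,y,t)=\int_x^y(u_r-P)\,dr=u(y,t)-u(x,t)-\int_x^yP\,dr$$
has a positive maximum over the horizontal segments $[x,y]\times\{t\}\subset K$. Fix a maximizer. Clearly $x<y$ and $t>0$.

Each of $x,y$ is a limit of points of $(x,y)$ where $u_r\ge P$, since otherwise shortening the segment would increase $\Phi$. In particular, neither endpoint lies on a side. We may therefore vary $x$ and $y$ freely and decrease $t$. This gives $u_r=P$ at both endpoints, and $\Phi_t\ge0$.

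At time $t$, the function $E=F(u_r)-F(P)$ vanishes at $x$ and $y$ and is differentiable there. Near these points it has the sign of $u_r-P$, because $F'(P)>0$. By the previous paragraph, $E_r(x)\ge0\ge E_r(y)$. By (1), $u_t=J[P]+E_r$ at both endpoints. Hence
$$0\le\Phi_t=u_t(y,t)-u_t(x,t)-\int_x^yP_t\,dr\le\int_x^y\big(J[P]_r-P_t\big)\,dr<0,$$
a contradiction. ∎

### 2.2 Removing the condition on the sides

Call a barrier an *arch* if

* $0<P<1$ on $K'$ and $P=1$ on the sides;
* $F(P)_r$ has a nonzero limit at both ends of every horizontal section of $K$.

**Lemma 3.** *If $P$ is an arch and $u_r<P$ on the bottom of $K$, then $u_r<1$ on $K$.*

*Proof.* Otherwise there is a first time $t^*>0$ at which $u_r(r^*,t^*)\ge1$ for some $(r^*,t^*)\in K$. Lemma 2 applies to $K\cap\{t\le t'\}$ for every $t'<t^*$. By continuity, $u_r\le P$ at time $t^*$. Thus $u_r=P=1$ at $(r^*,t^*)$, and this point lies on a side.

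The differentiable function $r\mapsto F(u_r(r,t^*))$ has a local maximum at $r^*$, so its derivative vanishes there. Since $F$ is increasing on $[0,1]$, as $r\to r^*$ within the section $t=t^*$ of $K$ we have
$$0\le F(1)-F(P)\le F(1)-F(u_r)=o(|r-r^*|).$$
This is impossible, because $F(P)_r$ has a nonzero limit at $r^*$. ∎

### 2.3 An explicit arch

Since $-u$ is also a solution, it suffices to prove that $u_r<1$ on $S$. Let $R$ be the maximum of $r$ on $S$. The hypothesis $|k|<c_*/R$ lets us fix $\omega>0$ such that
$$\mu:=\frac{k^2}{4}+\omega^2<\frac{m\,b\,F(1)}{R^2}. \tag{2}$$
For $|\tau|\le L:=\pi/(2\omega)$ and small $\varepsilon>0$, put
$$p(\tau)=1-\varepsilon e^{-k\tau/2}\cos\omega\tau,\qquad s(\tau)=r_0+\int_0^\tau F'(p(\sigma))\,d\sigma .$$
Then $0<p<1$ on $(-L,L)$. With dots denoting $\tau$-derivatives,
$$p(\pm L)=1,\qquad \dot p(\pm L)\ne0,\qquad \ddot p+k\dot p=\mu(1-p). \tag{3}$$

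Since $\dot s=F'(p)>0$ on $(-L,L)$, the map $s$ is a homeomorphism of $[-L,L]$ onto an interval $[\alpha,\beta]\ni r_0$, with smooth inverse on $(\alpha,\beta)$. On the corresponding parallelogram $K\supset S$, define $P$ by
$$P\big(s(\tau)+kt,\ t\big)=p(\tau).$$
On $K'$ the chain rule gives
$$P_t=-\frac{k\dot p}{F'(p)},\qquad F(P)_r=\dot p,\qquad F(P)_{rr}=\frac{\ddot p}{F'(p)} .$$
Therefore, by (3),
$$P_t-J[P]_r=\frac{mF(p)}{r^2}-\mu\,\frac{1-p}{F'(p)}-\frac{m\dot p}{r}. \tag{4}$$

Let $\varepsilon\to0$. Uniformly in $\tau\in(-L,L)$,
$$p\to1,\qquad \dot p\to0,\qquad s\to r_0,\qquad \frac{1-p}{F'(p)}\to\frac1b .$$
So $K$ shrinks to $S$, and the right side of (4) tends uniformly to
$$\frac{mF(1)}{(r_0+kt)^2}-\frac\mu b\ \ge\ \frac{mF(1)}{R^2}-\frac\mu b ,$$
which is positive by (2). Hence, for small $\varepsilon$, $K$ lies in the domain and $P$ is a barrier. It is an arch by (3), since $F(P)_r=\dot p$.

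Finally, $u_r(r_0,0)<1$, so $u_r<P$ on the bottom of $K$ for small $\varepsilon$. Lemma 3 gives $u_r<1$ on $K\supset S$. This proves Theorem 1, and with it Theorem A. ∎

## 3. The optimal speed

Theorem 1 has the following integrated form.

**Corollary 4.** *Let $n\ge2$ and let $u$ be a solution with $|u_r(r_0,0)|<1$. Then $|u_r(r,t)|<1$ at every point of the domain with $|r^2-r_0^2|\le2c_*t$.*

*Proof.* We may assume $t>0$. After moving $r_0$ slightly towards $r$ if necessary, we have $r^2-r_0^2=2ct$ with $|c|<c_*$. Consider the curve $\sigma\mapsto(\sqrt{r_0^2+2c\sigma},\sigma)$ for $0\le\sigma\le t$. A chord joining radii $\rho,\rho'$ on it has speed $k=2c/(\rho+\rho')$. So $|k|\max(\rho,\rho')<c_*$ for all sufficiently short chords. Apply Theorem 1, translated in time, to the successive edges of a fine inscribed polygon. ∎

For the Perona–Malik equation, $F(1)=b=1/2$, so $c_*=\sqrt{n-1}$. In the plane, the speed $c_*/r$ is exactly the curvature of the interface.

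**Proposition 5.** *Let $n\geq 2$, $c>c_*$ and $\rho_0>0$. Near $(\rho_0,0)$ there is a smooth solution whose subcritical region is exactly $\{r^2<\rho_0^2+2ct\}$. Consequently, $c_*$ cannot be replaced by a larger constant in Theorem 1 or Corollary 4.*

This is the only place where we use an outside result, the strong stable manifold theorem [8, §5], in the following form. Suppose that the linearization of a smooth vector field at a zero has a simple eigenvalue $\lambda<0$, smaller than the real parts of all the other eigenvalues. Then there is a smooth locally invariant curve through the zero, tangent to the eigenvector of $\lambda$.

*Proof.* Consider the system
$$\dot\xi=F'(Q),\qquad \dot Q=H,\qquad \dot H=-c\xi H+mF'(Q)\Big(\frac{F(Q)}{\xi^2}-\frac H\xi\Big).$$
At the equilibrium $(\xi,Q,H)=(1,1,0)$, the eigenvalues are $0$ and the roots of $\lambda^2+c\lambda+c_*^2/4=0$. These roots are negative and distinct. The smaller one, $\lambda$, has eigenvector $(-b/\lambda,1,\lambda)$. Its invariant curve is therefore locally a graph $(\xi,Q(\xi),H(\xi))$, with $Q(1)=1$ and $Q'(1)=-\lambda/b>0$.

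Invariance and the first two equations give $H=F(Q)_\xi$. Dividing the third equation by $F'(Q)$ gives
$$\Big(F(Q)_\xi+\frac m\xi F(Q)\Big)_\xi=-c\,\xi\,Q'$$
for $\xi\ne1$ near $1$, and at $\xi=1$ by continuity. This says that
$$P(r,t)=Q\Big(r\big/\sqrt{\rho_0^2+2ct}\Big)$$
satisfies $P_t=J[P]_r$. So $P\,dr+J[P]\,dt=du$ on a small rectangle around $(\rho_0,0)$. The function $u$ solves (1), and it has the stated subcritical region because $Q'(1)>0$.

Given $c'>c_*$, choose $c\in(c_*,c')$ and a small $t>0$. Then $u_r(r,t)=1$ at $r=\sqrt{\rho_0^2+2ct}$. But for $r_0$ slightly below $\rho_0$, we have $|u_r(r_0,0)|<1$ and $|r^2-r_0^2|\le 2c't$. So Corollary 4 fails with $c'$ in place of $c_*$, and hence so does Theorem 1. ∎

## 4. The companion results of Ghisi and Gobbino

### 4.1 Dimension one

Here $m=0$, the interval $I\subset\mathbb R$ is arbitrary, and we do not assume $b>0$.

**Proposition 6** ([6, Theorem 2.1]). *If $|u_r(r_0,0)|<1$, then $|u_r(r_0,t)|<1$ for all $t\in[0,T)$.*

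*Proof.* Choose $\ell>0$ such that $|u_r(\cdot,0)|<1$ on $[r_0-\ell,r_0+\ell]\subset I$. Put $\omega=\pi/(2\ell)$ and take $\lambda>\omega^2\max_{[0,1]}F'$. For $t_1<T$, define $P\in(0,1]$ on $K=[r_0-\ell,r_0+\ell]\times[0,t_1]$ by
$$F(P)=F(1)-V,\qquad V=\varepsilon e^{-\lambda t}\cos\omega(r-r_0).$$
Then $P_t-F(P)_{rr}=\big(\lambda/F'(P)-\omega^2\big)V>0$ on $K'$, and $V_r\neq0$ on the sides. So $P$ is an arch. For small $\varepsilon$, Lemma 3 applies to $u$ and to $-u$. ∎

### 4.2 Nonexistence of global solutions

**Proposition 7.** *Let $n\ge2$, let $r_3<r_4<r_5$ lie in $I$, and put $\theta=(r_5^2-r_3^2)/(4c_*)$. If a solution satisfies*
$$|u_r(r_3,0)|<1,\qquad |u_r(r_5,0)|<1,\qquad u_r(r_4,0)>1+\frac{mF(1)}{r_3^2}\,\theta,$$
*then $T\le\theta$.*

Theorem 2.3 of [6] concerns $n=2$ and $I=(r_1,r_2)$. With $T_0=(r_2-r_1)/k_0$, it assumes $u_r(r_4,0)>1+F(1)T_0/r_1^2$ in place of our third inequality, and concludes that $T\le T_0$. Since $\theta<T_0$ and $r_1<r_3$, it follows from Proposition 7.

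*Proof.* Suppose $T>\theta$. The function $\tilde u(r,t)=u(r,\theta-t)$ solves (1) with $-F$ in place of $F$. By Corollary 4, $\tilde u_r<1$ on the bottom and sides of $K=[r_3,r_5]\times[0,\theta]$. For $\varepsilon>0$, put
$$P=1+\varepsilon+\frac{mF(1)}{r_3^2}\,t .$$
This is a barrier for $-F$, because $-F'(P)>0$ and $P_t>mF(P)/r^2$. Lemma 2 gives
$$u_r(r_4,0)=\tilde u_r(r_4,\theta)\le1+\varepsilon+\frac{mF(1)}{r_3^2}\,\theta.$$
For small $\varepsilon$ this contradicts the hypothesis. ∎

### 4.3 Failure without radial symmetry

The example in [6, Theorem 2.4] is independent of the arguments above. For completeness we repeat its computation with simpler parameters. Only $F(1)>0$ and $F'(1)=0$ are used.

**Proposition 8.** *Let $N$ be sufficiently large, and let $u_0$ be $C^3$ near $0\in\mathbb R^2$ with third-order Taylor polynomial*
$$\frac{x+y}{\sqrt2}+y^2-x^3+Ny^3 .$$
*Then near the origin $\{|\nabla u_0|>1\}=\{y>g(x)\}$, with $g$ convex and $g(0)=0$. Moreover, every $C^2$ solution of the two-dimensional equation with initial datum $u_0$ satisfies $|\nabla u(0,0,t)|>1$ for small $t>0$.*

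*Proof.* At the origin, $w=|\nabla u_0|^2$ satisfies $w=1$, $w_x=0$, $w_y=2\sqrt2$ and $w_{xx}=-6\sqrt2$. The implicit function theorem gives $g\in C^2$ with $g''(0)=3$, which proves the first claim.

Write the equation as $u_t=\sum a_{ij}(\nabla u)u_{ij}$, where $a$ is smooth away from $0$. Put $\nu=(1,1)/\sqrt2$ and $e=(1,-1)/\sqrt2$. Since $F'(1)=0$, we have $a(\nu)=F(1)\,e\otimes e$. At the origin and at time $0$,
$$\partial_t|\nabla u|=\partial_\nu u_t=F(1)\,\partial_e^2\partial_\nu u_0+C=\frac{3}{\sqrt2}F(1)(N-1)+C .$$
Here $C$ depends only on $F$ and on the first and second derivatives of $u_0$ at the origin, so it is independent of $N$. The right side is positive for large $N$. ∎

## References

[1] B. Andrews, J. Clutterbuck, *Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable*, J. Differential Equations 246 (2009), 4268–4283; arXiv:1306.1278.

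[2] D. G. Aronson, H. F. Weinberger, *Multidimensional nonlinear diffusion arising in population genetics*, Adv. Math. 30 (1978), 33–76.

[3] M. Caselli, M. Freguglia, N. Picenni, *On De Giorgi's conjecture about the fourth order regularization of the Perona-Malik equation*, arXiv:2612.04136 (2026).

[4] H. Engler, *Relations between travelling wave solutions of quasilinear parabolic equations*, Proc. Amer. Math. Soc. 93 (1985), 297–302.

[5] M. Ghisi, M. Gobbino, *An example of global classical solution for the Perona-Malik equation*, arXiv:0907.0772.

[6] M. Ghisi, M. Gobbino, *On the evolution of subcritical regions for the Perona–Malik equation*, Interfaces Free Bound. 13 (2011), 105–125; arXiv:0909.0219. Theorem and section numbers refer to the arXiv version.

[7] M. Gobbino, *Entire solutions of the one-dimensional Perona–Malik equation*, Comm. Partial Differential Equations 32 (2007), 719–743.

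[8] M. W. Hirsch, C. C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[9] B. Kawohl, N. Kutev, *Maximum and comparison principle for one-dimensional anisotropic diffusion*, Math. Ann. 311 (1998), 107–123.

[10] P. Perona, J. Malik, *Scale-space and edge detection using anisotropic diffusion*, IEEE Trans. Pattern Anal. Mach. Intell. 12 (1990), 629–639.
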